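# Stable prescribed-mean-curvature varifolds of codimension 1: a short proof of regularity and compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini and Wickramasekera gave conditions under which a codimension 1 integral varifold with mean curvature prescribed by a function $g$ is a $C^2$ immersion outside a set of codimension 7. We give a short proof of their theorem and of the accompanying compactness theorem. The main step is a decay lemma near unions of half-hyperplanes. It is uniform in the angles between them, and its excess depends only on their common boundary. One of the original hypotheses turns out to be unnecessary. On the other hand, two examples show that the original statement needs a further condition on $\{g=0\}$, and we prove it under the necessary and sufficient one.

## 1. Introduction

Schoen and Simon [SS81] proved regularity and compactness for stable minimal hypersurfaces whose singular set is assumed small. Wickramasekera [Wic14] replaced that assumption by the absence of classical singularities. Bellettini and Wickramasekera extended his theory to constant mean curvature [BW18], and then to prescribed mean curvature in Riemannian manifolds [BW19]. Bellettini [Bel25] has since shortened the Schoen–Simon argument, and the method of [Wic14] has been developed further in [MW24, MX26]. We know of no other proof of the results of [BW19].

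The existing proof uses Almgren's Lipschitz approximation, a blow-up analysis near non-planar unions of half-hyperplanes, and a separate "fine" blow-up analysis near almost planar ones. It then needs a long argument to pass from $C^{1,\alpha}$ to $C^2$. Three observations replace these steps.

1. In cylindrical coordinates $(r,\theta,y)$ about an axis, we use the excess $\int r^2(1-\nu_\theta^2)$. It refers to no cone, so it does not matter which half-hyperplanes nearly coincide.
2. One vector field moves the mass count from the axis to a fixed region where the varifold is a union of graphs (Lemma 5.5). No graphical description near the axis is needed, and a single decay lemma covers all angles.
3. The inequalities of Harnack and Hopf show that touching sheets separate at most quadratically. This gives $C^2$ regularity directly.

Much of the framework is borrowed. The induction on density, the Hopf lemma for blow-ups and the use of horizontal variations come from [Wic14]. The use of the monotonicity remainder comes from Hardt and Simon [HS79]. The blow-up at an axis follows Simon [Sim93], whose vector field ours modifies. Section 4 adapts the iteration of [Bel25] and the slicing argument of [SS81]. Comparing sheets of the same orientation is an idea of [BW18], and Lemma 2.1 is related to Allard's constancy lemma [All86]. Everything we need from these works is proved below.

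### 1.1 Definitions

Let $N$ be a Riemannian manifold of dimension $n+1\ge3$, let $g\in C^{1,\alpha}(N)$, and let $V$ be an integral $n$-varifold in $N$. Write $\operatorname{spt}V$ for its support and $\Theta$ for its density. A point of $\operatorname{spt}V$ is:

- in $\operatorname{reg}_1V$ if the support is an embedded $C^1$ hypersurface nearby;
- a *junction* if nearby the support is a union of at least three embedded $C^{1,\alpha}$ hypersurfaces with a common boundary $\gamma$ through the point, two of which are transverse along $\gamma$, and which meet off $\gamma$ only tangentially;
- a *classical singularity* if it is a junction whose hypersurfaces do not meet off $\gamma$;
- a *touching singularity* if it is neither classical nor in $\operatorname{reg}_1V$, and nearby the support is a union of two embedded $C^{1,\alpha}$ hypersurfaces, whose intersection is called the *coincidence set*;
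- in $\operatorname{gen-reg}V$ if nearby the support is the union of two $C^2$ graphs $u_1\le u_2$, possibly equal.

Put $\Sigma=\operatorname{spt}V\setminus\operatorname{gen-reg}V$, a closed set. We call a set *small* if it is empty for $n\le6$, discrete for $n=7$, and of Hausdorff dimension at most $n-7$ for $n\ge8$.

### 1.2 Regularity and compactness

**Theorem 1.1 (regularity).** *Assume the following.*

- **(a1)** *$\delta V=-H\|V\|$ with $H\in L^p_{\rm loc}(\|V\|)$ for some $p>n$.*
- **(a2)** *$V$ has no classical singularities.*
- **(a3)** *Near each touching singularity, $g=0$ at $\mathcal H^n$-a.e. point of the coincidence set.*
- **(b)** *Each orientable portion of $\operatorname{reg}_1V$ in an orientable open set has weak mean curvature $g\nu$ for some continuous unit normal $\nu$.*
- **(b\*)** *In each orientable open set disjoint from $\Sigma$, $V=\iota_\#|S|$ for a proper oriented $C^2$ immersion $\iota$ with mean curvature $g\nu$.*
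- **(c)** *For each orientable open $\mathcal O\Subset N$, the form $\int_S|\nabla\phi|^2-(|A|^2+\operatorname{Ric}(\nu,\nu)-D_\nu g)\phi^2$ has finite index on $C^1_c(\mathcal O\setminus\Sigma)$.*
- **(z1)** *No junction has its boundary $\gamma$ contained in $\{g=0\}$.*
- **(z2)** *Near each touching singularity, $H=0$ at $\mathcal H^n$-a.e. point of the coincidence set.*

*Then $\Sigma$ is small, and:*

(i) *Near each point of $\operatorname{spt}V\setminus\Sigma$, the support is one embedded $C^2$ disk, or two that meet only tangentially. In the second case, if $g\ne0$ at the point, their intersection lies locally in an $(n-1)$-dimensional submanifold.*

(ii) *If $N$ is orientable, then $V=\iota_\#|S|$ for a proper oriented $C^2$ immersion $\iota:S\to N\setminus\Sigma$ with mean curvature $g\nu$. For arbitrary $N$ the same holds in $\{g\ne0\}$, with $S$ two-sided.*

**Theorem 1.2 (compactness).** *Let $g_j\to g$ in $C^{1,\alpha}_{\rm loc}$. Let $V_j$ satisfy the hypotheses of Theorem 1.1 for $g_j$, with locally uniform bounds on mass and index. Then a subsequence converges to a varifold satisfying those hypotheses for $g$. Its index in each orientable $\mathcal O\Subset N$ is at most the lower limit of the indices along the subsequence.*

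### 1.3 Remarks on the theorems

These are Theorems 1.3 and 1.4 of [BW19], with two changes. The orientation hypothesis $(\mathrm b^T)$ of that paper is dropped, and (z1), (z2) are added.

The addition is unavoidable: **without either (z1) or (z2), the regularity theorem as printed in [BW19] is false** (Appendix A). Both conditions follow from the conclusion. Indeed, the boundary of a junction lies in $\Sigma$, and if $\Sigma$ is null then $|H|\le|g|$ a.e. So, under the original hypotheses, the conclusion holds if and only if (z1) and (z2) do. Both are automatic if $\mathcal H^{n-1}(\{g=0\})=0$, and in particular if $g>0$.

## 2. Preliminaries

We use the Nash embedding theorem, the monotonicity and constancy theorems [Sim83], standard elliptic theory [GT], and the following results.

- *Compactness* [All72]. Integral varifolds with locally bounded mass and first variation subconverge to an integral varifold.
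- *Stratification* [Whi97]. Under (a1), the points at which every tangent cone has spine of dimension at most $d$ form a set of dimension at most $d$. The spine of a cone is its subspace of translation invariance.
- *Simons' theorem* [Sms68]. A stable minimal hypercone in $\mathbb R^{l+1}$, $2\le l\le6$, that is smoothly embedded away from its vertex is a hyperplane.
- *Sobolev inequality* [MS73]. On an immersed $n$-manifold in $\mathbb R^m$, compactly supported functions satisfy $\|f\|_{n/(n-1)}\le C\int(|\nabla f|+|H||f|)$.

### 2.1 Localization to a chart

Write $X=(x,t)\in\mathbb R^n\times\mathbb R$, $\pi(X)=x$ and $P=\{t=0\}$. A varifold $V$ in $B_1\subset\mathbb R^{n+1}$ is *admissible*, with small constant $\Lambda$, if:

- the metric $h$ is induced by a map $\Phi:B_1\to\mathbb R^m$ with $\|D\Phi-I\|_{C^3}\le\Lambda$, where $I$ is a linear isometric embedding;
- $\|g\|_{C^1}\le\Lambda$ and $\|H\|_{L^p}\le\Lambda$;
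- $V$ satisfies the hypotheses of Theorem 1.1, and for $\phi\in C_c^1(B_1\setminus\Sigma)$,
$$\int_S|A|^2\phi^2\le\int_S|\nabla\phi|^2+\Lambda\phi^2.\tag{2.1}$$

A varifold as in Theorem 1.1 is admissible near each point after rescaling. Only (2.1) needs comment. If every punctured ball about the point carried a negative direction of the form in (c), we could choose infinitely many with disjoint supports. So the form is non-negative on some punctured ball. A logarithmic cut-off removes the puncture, since $n\ge2$.

Dilating $B_\rho(z)$ to $B_1$ preserves admissibility. If we first make the linear change of coordinates $h(z)^{1/2}=\mathrm{Id}+O(\Lambda)$, the result $V_{z,\rho}$ has constant $C\rho^\beta\Lambda$, where $\beta=1-n/p$. This linear change is always below the accuracy of our estimates, and we suppress it.

An *admissible sequence* has bounded masses and $\Lambda_i\to0$. It subconverges to a stationary integral varifold. The supports converge locally in Hausdorff distance, and density is upper semicontinuous along the sequence. We often omit the index $i$.

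We now regard $V$ as a Euclidean varifold with unit normal $\nu$. Integrals with no measure indicated are with respect to $\|V\|$. Constants may depend on $n,m,p$, the mass bound and the distance to $\partial B_1$. Fix a smooth radially non-increasing $\psi$, supported in $B_1$ and equal to 1 on $B_{1/2}$. We have $\|V\|(B_\rho(z))\le C\rho^n$, and
$$\Big|\int\operatorname{div}_VY\Big|\le C\Lambda\|Y\|_{C^1},\tag{2.2}$$
$$\Theta(z)\int_P\psi\,dx+c\int_{B_{\rho/4}(z)}\frac{((X-z)\cdot\nu)^2}{|X-z|^{n+2}}\le\rho^{-n}\int\psi\Big(\frac{X-z}\rho\Big)+C\Lambda,\tag{2.3}$$
$$\sup_{B_\rho(z)\cap\operatorname{spt}V}\ell^2+\rho^{2-n}\int_{B_\rho(z)}|\nabla^V\ell|^2\le C\rho^{-n}\int_{B_{2\rho}(z)}\ell^2+C_\rho\Lambda.\tag{2.4}$$
Here $Y$ has compact support and $\ell=t-a$ with $|a|\le1$. These are the first variation formula, the monotonicity formula, and the mean value and Caccioppoli inequalities for $\Phi_\#V$, read in the chart.

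### 2.2 A constancy estimate

**Lemma 2.1.** *Let $V_i\to q|P|$ be admissible, and put $T=\Lambda+\int(1-\nu_t^2)$. For large $i$ and all $f\in C^1_c(B^n_{1/2})$,*
$$\Big|\int f(x)-q\int_Pf\,dx\Big|\le CT\|f\|_{C^1}.$$

*Proof.* Let $\mu=\pi_\#\|V\|$ on $B^n_{3/4}$. Horizontal fields in (2.2) give $|\int\operatorname{div}Y\,d\mu|\le CT\|Y\|_{C^1}$. Fix $f_0\in C_c^\infty(B^n_{1/2})$ with integral 1, and solve $\operatorname{div}Y=f-(\int f\,dx)f_0$. This gives the estimate with $c=\int f_0\,d\mu$ in place of $q$. Since $c\to q$, it remains to show that $c$ is within $CT$ of an integer.

By Hahn–Banach, $\nabla\mu=\operatorname{div}M+M_0$ for measures $M,M_0$ of mass at most $CT$. Let $\zeta\in C_c^\infty(B^n_{1/2})$ equal 1 on $B^n_{1/4}$, and let $\Gamma$ be the Newtonian kernel. Then
$$\zeta(\mu-c)=\nabla\Gamma*\big(\operatorname{div}(\zeta M)+\zeta M_0-M\nabla\zeta\big)+\nabla\Gamma*\big((\mu-c)\nabla\zeta\big).$$
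On $B^n_{1/8}$ the last term is at most $CT$, by the estimate just proved. Apply the Calderón–Zygmund weak $(1,1)$ inequality to mollifications of the first term. It shows that the Lebesgue density $\mu'$ of $\mu$ satisfies $|\mu'-c|\le CT$ on half of $B^n_{1/8}$.

By the area formula, $\mu'$ differs from the integer-valued function $\sum_{\pi(X)=x}\Theta(X)$ by at most $T$ in $L^1$. The claim follows. ∎

## 3. Local consequences of stationarity

The graph of $u$ has mean curvature $g\nu$ for one of its two normals exactly when
$$\mathcal Mu:=\operatorname{div}\mathbf a(u)-\mathbf b(u)=\pm\tilde g(x,u),\qquad\tilde g=g\sqrt{\det h}.$$
Here $\mathcal M$ is the Euler–Lagrange operator of area, and $\mathbf a,\mathbf b$ are smooth functions of $(x,u,Du)$. We call $u$ a *solution* of sign $\pm$. Lipschitz weak solutions are of class $C^3$, and closed $\mathcal H^{n-1}$-null sets are removable for them. The difference $\varphi=u-u'$ of two solutions satisfies
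$$a^{ij}D_{ij}\varphi+b^iD_i\varphi+c\varphi=f,\qquad|b|+|c|\le C(1+|D^2u'|).\tag{3.1}$$
Here $f=0$ if the signs agree, and $f=\pm2\tilde g(x,u')$ otherwise.

Over a simply connected domain where $V$ has no points of $\Sigma$ and bounded slope, the immersion in (b\*) is a trivial covering. It splits into solutions, which we call *sheets*. Sheets meet only tangentially.

**Lemma 3.1.** *Consider finitely many solutions on a connected domain that meet only tangentially. Two of the same sign are identical or disjoint. Near each of its points, the union of the graphs is a union of two ordered $C^2$ graphs.*

*Proof.* For the first claim, apply Hopf's lemma to (3.1) in a ball in $\{\varphi\ne0\}$ that touches $\{\varphi=0\}$.

Hence at most two distinct graphs pass through a point, and it suffices to show that $|\varphi|\in C^2$. This is clear at zeros where $D^2\varphi=0$. Suppose that $D_{ee}\varphi>0$ at a zero. A nearby negative value would produce a transverse zero on the line through it in direction $e$. So $\varphi\ge0$ nearby. The case $D_{ee}\varphi<0$ is symmetric. ∎

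**Lemma 3.2.** *Let $u\ge u'$ be solutions on $B=B^n_\rho(x_0)$, of class $C^1$ up to the boundary, with bounded gradients and $|D^2u|+|D^2u'|\le C\operatorname{dist}(\cdot,\partial B)^{\alpha-1}$. Suppose that they agree to first order at a point of $\partial B$. Then $(u-u')(x_0)\le C\rho^2$, and $u\equiv u'$ if the signs agree.*

*Proof.* Rescale to the unit ball, so that $|f|\le C\rho^2$ in (3.1), and put $d=1-|x|$. Let $\mathcal L$ be the operator in (3.1) with $c$ replaced by $\min(c,0)$. Then $\mathcal L\varphi\le f$.

The function $\chi=d+d^{1+\alpha/2}$ satisfies $\mathcal L\chi\ge c_0d^{\alpha/2-1}-Cd^{\alpha-1}\ge1$ for $d\le d_0$, with $d_0$ small and fixed. Let $m_0=\min_{d=d_0}\varphi$. If $m_0>\sup|f|$, the maximum principle gives $\varphi\ge m_0\chi$ for $d\le d_0$. This contradicts the first-order contact. So $m_0\le\sup|f|$, and Harnack's inequality gives $\varphi(0)\le C\sup|f|$. If $f=0$, then $\varphi\equiv0$. ∎

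**Proposition 3.3 (higher regularity).** *Suppose that in some cylinder an admissible $V$ equals $\sum_{j=1}^q|\operatorname{graph}u_j|$, where $u_1\le\dots\le u_q$ are $C^{1,\alpha}$. Then $\Sigma$ misses that cylinder.*

*Proof.* We use induction on $q$. Put $w=u_q-u_1$, $\Omega=\{w>0\}$, $F=\{w=0\}$ and $d=\operatorname{dist}(\cdot,F)$. There are no points of $\Sigma$ over $\Omega$, by induction, or over the interior of $F$, by (b). So we work near a point of $\partial F$.

All $u_j$ agree to first order on $F$. Hence, by interior estimates, the sheets over $\Omega$ satisfy $|D^2u|\le Cd^{\alpha-1}$. Apply Lemmas 3.1 and 3.2 on $B^n_{d(x)}(x)$, for $x\in\Omega$. Sheets of the same sign coincide there. So there are exactly two distinct sheets $u_+$ and $u_-$, one of each sign, and $w=|u_+-u_-|\le Cd^2$. The gradient estimate for (3.1) gives $|Dw|\le Cd$. Extend $u_\pm$ to $F$ by the common value of the $u_j$. They are then $C^1$ functions.

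The support is now the union of the graphs of $u_1$ and $u_q$, so our point is a touching singularity. By (a3) and (z2), both $g$ and $H$ vanish a.e. over $F$ nearby. Vertical variations of $V$ then show that $\sum_j\mathcal Mu_j$ is an integrable function that vanishes a.e. on $F$.

The field $Z=\mathbf a(u_+)-\frac1q\sum_j\mathbf a(u_j)$ satisfies $|Z|\le Cd$ and has bounded divergence in $\Omega$. Cutting it off where $d<2\delta$ costs an error $C|\{0<d<2\delta\}|$, which tends to 0. So $\operatorname{div}Z$ is a bounded function that vanishes on $F$.

Hence $\mathcal Mu_+$ is a function, equal to $\tilde g$ on $\Omega$ and to $0=\tilde g$ a.e. on $F$. Thus $u_+$ is a solution, and so is $u_-$. Lemma 3.1 finishes the proof. ∎

## 4. Local consequences of stability

**Lemma 4.1.** *Inequality (2.1) holds for every $\phi\in\operatorname{Lip}_c(S)$ that takes equal values at points with the same image.*

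*Proof.* It suffices to approximate $\phi$ in $W^{1,2}(S)$ by ambient functions. By a partition of unity, we may assume that the support consists of two graphs $u_1\le u_2$. On them $\phi$ induces Lipschitz functions $\phi_1,\phi_2$ of $x$, which agree on $\{u_1=u_2\}$. Approximate $\phi_1$ by smooth $f_1$, and $\phi_2-\phi_1$ by $f_2\in C_c^\infty(\{u_1<u_2\})$. Then use $f_1+f_2\,(t-u_1)/(u_2-u_1)$, cut off in $t$. ∎

A *book* is a sum of half-hyperplanes, with repetitions allowed, that have a common boundary called the *axis*.

**Proposition 4.2.** *Let $V_i$ be an admissible sequence with $\mathcal H^{n-2}(\Sigma_i)=0$.*

(i) *Suppose $V_i\to q|P|$ and $\rho<1$. For large $i$, $V_i$ has no points of $\Sigma_i$ over $B^n_\rho$ and consists there of $q$ sheets, which tend to 0 in $C^2$.*

(ii) *$V_i$ does not converge to a non-planar book.*

*Proof.* Since $\mathcal H^{n-2}(\Sigma)=0$, there are cut-offs that vanish near $\Sigma$, tend to 1 a.e., and have Dirichlet energy tending to 0. So the ambient cut-off functions below need not vanish near $\Sigma$.

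(i) In this part we use the metric $h$. Let $e=\partial_t/|\partial_t|$, $f=\langle\nu,e\rangle$ and $\sigma=\sqrt{1-f^2}$. The Codazzi equation gives
$$\nabla f=-Ae^\top+O(\Lambda),\qquad\Delta f=-|A|^2f+O(\Lambda)(1+|A|).$$
Put $\kappa=1/(8n)$. Since $\operatorname{tr}A=O(\Lambda)$, the squared eigenvalues of $A$ are at most $\frac{n-1}n|A|^2+C\Lambda(1+|A|)$. So, on $\{\sigma\ge\kappa\}$, we have $|\nabla\sigma|\le|A|+C$ and
$$\sigma\Delta\sigma+|A|^2\sigma^2=|A|^2-\frac{|\nabla f|^2}{\sigma^2}+O(\Lambda)(1+|A|)\ge\frac{|A|^2}{2n}-C.$$
For $a\in[\kappa,2\kappa]$, the function $\phi=(\sigma-a)_+$ therefore satisfies $\Delta\sigma+|A|^2\phi\ge|A|^2/(4n)-C$ on $\{\sigma>a\}$.

By Lemma 4.1 we may use $\zeta\phi$ in (2.1), where $\zeta$ is a cut-off. Integrating by parts gives
$$\int\zeta^2|\nabla\phi^{3/2}|^2\le C\int\zeta^2\phi\,(|A|^2+1)\le C\int_{\{\sigma>a\}}(\zeta^2+|\nabla\zeta|^2).$$
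The Sobolev and Cauchy–Schwarz inequalities then give
$$\|\zeta\phi^{3/2}\|_{n/(n-1)}\le C\|\zeta\|_{C^1}\operatorname{area}(\{\sigma>a\}\cap\operatorname{spt}\zeta).$$
Fix $\rho<\rho'<1$. Let $m_l$ be the area of $\{\sigma>(2-2^{-l})\kappa\}$ in the ball of radius $\rho'+2^{-l-1}(1-\rho')$. Then $m_{l+1}\le C^{l+1}m_l^{n/(n-1)}$. By varifold convergence, $m_0\to0$ as $i\to\infty$. So for large $i$ we have $m_l\to0$, and $\sigma\le2\kappa$ in $B_{\rho'}$.

Over a slightly smaller ball with $\pi(\Sigma)$ removed, which is a connected set, $S$ is thus a $q$-fold covering. Ordering its values gives locally $C^{1,1}$ functions $u_1\le\dots\le u_q$ with bounded gradients and $|\mathcal Mu_j|\le C\Lambda$. They extend across $\pi(\Sigma)$ as Lipschitz weak solutions of the same inequality, so they are $C^{1,\alpha}$. Proposition 3.3 and interior estimates give (i).

(ii) Let $r$ be the distance to the axis and $y$ the coordinate along it. Choose two half-hyperplanes of the limit whose normals $n_1,n_2$ are not parallel. Fix $\delta>0$. By (i), $V_i$ converges in $C^1$ near $\{r=\delta\}$. For a.e. $y$, the slice at $y$ misses $\Sigma$.

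In such a slice, follow inward a curve of $S$ that starts on $\{r=\delta\}$ near the first half-hyperplane, and another that starts near the second. Suppose that $\nu$ varied by less than a small constant $c$ along both. They would be almost straight chords of the disk $\{r<\delta\}$, and would cross transversally. This is impossible in $\operatorname{gen-reg}V$.

So $\int|\nabla\nu|\ge c$ on the slice, with $c$ independent of $\delta$. Integrating over $|y|<1/2$ and using (2.1),
$$c\le C\int_{\{r<\delta,\ |y|<1/2\}}(|A|+\Lambda)\le C\delta^{1/2}.$$
This is false for small $\delta$. ∎

## 5. Proof of the regularity theorem

We now remove the assumption on $\Sigma_i$ from Proposition 4.2.

**Theorem 5.1 (Sheeting Theorem).** *Proposition 4.2(i) holds for every admissible sequence.*

**Theorem 5.2 (Minimum Distance Theorem).** *No admissible sequence converges to a non-planar book.*

We prove both by induction. Fix $k\ge2$. Assume Theorem 5.1 for $2q<k$, and Theorem 5.2 for books of fewer than $k$ half-hyperplanes. For $k=2$ these assumptions are empty. Put
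$$K=K(V)=\{\Theta\ge k/2\}.$$

### 5.1 Points of lower density

**Lemma 5.3.** *A non-planar cone of density less than $k/2$ that is the limit of an admissible sequence has spine of dimension at most $n-7$. For admissible $V$, the set $\Sigma\setminus K$ is small.*

*Proof.* By a diagonal argument, tangent cones of such a limit $W$ are again such limits. Suppose that one tangent cone at $X$ is planar. Then Theorem 5.1 shows that the approximating varifolds consist near $X$ of sheets, which subconverge in $C^2$. The limits are minimal graphs that meet only tangentially. So $W$ is smoothly embedded near $X$, and (2.1) passes to the limit on the set of such points.

Choose a non-planar $W=W_0\times\mathbb R^d$ with spine of the largest possible dimension $d$. Its tangent cones off the spine have larger spines, so they are planar. Thus $W_0$ is stable and smooth away from its vertex. The induction hypothesis excludes $n-d=1$, and Simons' theorem excludes $2\le n-d\le6$.

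By Theorem 5.1, no tangent cone at a point of $\Sigma\setminus K$ is planar. Stratification gives the second claim for $n\ne7$. For $n=7$, suppose that points $X_l\in\Sigma$ accumulate at $X\in\Sigma\setminus K$. Rescaling about $X$ by $2|X_l-X|$ gives a cone with a non-planar tangent cone away from its vertex. That tangent cone has a spine of positive dimension, a contradiction. ∎

In particular, Proposition 4.2 applies in every region that avoids $K$.

### 5.2 Blow-ups at a hyperplane

Let $k=2q$. Consider an admissible sequence $V_i\to q|P|$ and numbers $s_i\to0$ with
$$|t|\le s_i\ \text{ on }\operatorname{spt}V_i,\qquad\Lambda_i=o(s_i^3).$$
Write $x=(x_1,y)\in\mathbb R\times\mathbb R^{n-1}$.

**Lemma 5.4.** *Along a subsequence, $K(V_i)$ converges locally to a closed set $K_\infty\subset B_1^n$. After the stretching $(x,t)\mapsto(x,t/s_i)$, the supports and the projected area measures converge to those of the graphs of functions $v^1\le\dots\le v^q$. Put $w=v^q-v^1$ and $\bar v=\frac1q\sum v^j$. Then:*

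(i) *The $v^j$ obey uniform $C^{1/2}_{\rm loc}$ bounds, and $w=0$ on $K_\infty$. Off $K_\infty$ the $v^j$ are harmonic, and the stretched sheets converge to them in $C^1_{\rm loc}$.*

(ii) *$\bar v$ is harmonic.*

(iii) *For $z\in K_\infty$, the function $|x-z|^{-n-2}\big(v^j-v^j(z)-(x-z)\cdot Dv^j\big)^2$ is integrable on $\{w>0\}$ near $z$.*

(iv) *Suppose that $v^j=m_j^\pm x_1$ on $\{\pm x_1>0\}$, with $\bar v=0$ and $w\not\equiv0$. Then $K_\infty=\{x_1=0\}$.*

*Proof.* Off $K_\infty$, Proposition 4.2 gives $q$ sheets with Euclidean mean curvature $O(\Lambda_i)$. After stretching, they subconverge to harmonic functions that meet only tangentially. These are identical or disjoint, so we can order them.

By (2.4), $\int(1-\nu_t^2)\le Cs^2$ on compact sets. Let $z\in K(V_i)$ and $R=|X-z|$. Since $\psi(X)\le\psi(x,0)$, Lemma 2.1 and (2.3) give, for a fixed $\rho_0$,
$$\int_{B_{\rho_0}(z)}R^{-n-2}((X-z)\cdot\nu)^2\le Cs^2.\tag{5.1}$$
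Put $\ell=t-t(z)$ and $\chi=(R^2+\rho^2)^{-(n+1)/2}\psi((X-z)/\rho_0)$. As a function of $R$, this satisfies $0\ge R\chi'\ge-(n+1)\chi-C$. Hence
$$\operatorname{div}_V\big(\ell^2\chi\,(X-z)\big)\ge\ell^2\chi-2|\ell|\chi\,|(X-z)\cdot\nu|-C\ell^2.$$
So $\int\ell^2\chi\le Cs^2+C_\rho\Lambda$. By (2.4), $|\ell|\le C\rho^{1/2}s+o(s)$ on $B_\rho(z)\cap\operatorname{spt}V$.

Thus the limit of the stretched supports has exactly one point over each point of $K_\infty$, and it satisfies a Hölder estimate there. We define all the $v^j$ on $K_\infty$ by that point. This proves the convergence and (i). Statement (iii) is the limit of (5.1).

For (ii), use $Y=\zeta(x)e_t-tD\zeta$ in (2.2). Its divergence is $-t\,(\Delta\zeta+O(1-\nu_t^2))$. Dividing by $s$ gives $\int\bar v\,\Delta\zeta\,dx=0$.

For (iv), $w$ is not harmonic near any point of $\{x_1=0\}$, so $K_\infty$ contains this set. It remains to exclude that $w$ vanishes on one side. Suppose that all $m_j^-=0$.

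Take non-negative bump functions $f_\pm(x_1)$, with integral 1 and small support in $\{\pm x_1>0\}$, and a non-negative bump function $b(y)$ with integral 1 and small support. Let $a(x_1)$ be the compactly supported primitive of $f_--f_+$. The field $Y=ab\,e_1$ gives
$$\int(f_--f_+)\,b\,(1-\nu_1^2)=\int a\,\nu_1\,\nu_y\cdot Db+O(\Lambda).$$
On compact subsets of $\{x_1>0\}$ we have $\nu_y=o(s)$. By (2.4), $\int(1-\nu_t^2)$ is $o(s^2)$ on compact subsets of $\{x_1<0\}$, and at most $C\delta s^2$ on $\{|x_1|<\delta\}\cap\operatorname{spt}Y$. So the right side is $o(s^2)$.

By Lemma 2.1, applied in a ball within $\{x_1<0\}$, the $f_-$ term on the left is $q+o(s^2)$. Computing on the sheets,
$$\int f_+b\,(1-\nu_1^2)=q-\tfrac12s^2\sum_j(m_j^+)^2+o(s^2).$$
Hence all $m_j^+=0$, a contradiction. ∎

We call $v=(v^j)$ a *blow-up*. By (i) and a diagonal argument, blow-ups form a compact class under locally uniform convergence. Let $B^n_\rho(z)\Subset B^n_1$, let $\ell$ be affine, and let $M>\sup_{B^n_1}|v(z+\rho\,\cdot)-\ell|$. Moving and dilating the $V_i$ shows that $(v(z+\rho\,\cdot)-\ell)/M$ is also a blow-up.

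### 5.3 Decay near a book

Let $k$ be arbitrary again. Write $X'=(x_1,t)=re_r$, where $e_r=(\cos\theta,\sin\theta)$, and let $L=\{r=0\}$. Define
$$\tau^2=1-\nu_\theta^2=\nu_r^2+|\nu_y|^2,\qquad E^2=\int_{B_1}r^2\tau^2.$$
We say that $V$ is *$k$-sheeted* over a set of pairs $(r,y)$ if $\Sigma$ has no points over that set and $S$ consists there of $k$ graphs $\theta=\theta_j(r,y)$.

**Lemma 5.5.** *If $0\in K$ and $V$ is $k$-sheeted over $\{\frac14<r<\frac12,\ |y|<\frac14\}$, then*
$$\int_{B_{1/16}}\Big(|\nu_y|^2+\frac{(X\cdot\nu)^2}{|X|^{n+2}}\Big)\le C(E^2+\Lambda).$$

*Proof.* Let $f(r,y)=\psi(4X)$. Fix $\chi\ge0$ in $C_c^\infty(\frac14,\frac12)$ with integral 1, and put
$$\tilde f(r,y)=\chi(r)\int_0^\infty f(\sigma,y)\,d\sigma,\qquad b(r,y)=\frac1r\int_0^r(f-\tilde f)(\sigma,y)\,d\sigma.$$
Then $b$ is a smooth, non-negative, compactly supported function of $X$, equal to 1 on $B_{1/8}$. Consequently $|b_r|\le Cr$ and $|Db|^2\le Cb$. A direct computation gives
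$$\operatorname{div}_V(bX')=f-\tilde f+b|\nu_y|^2-rb_r\nu_r^2-r\nu_r\,D_yb\cdot\nu_y.$$
By (2.2) and Cauchy's inequality,
$$\int f+\frac12\int b|\nu_y|^2\le\int\tilde f+C(E^2+\Lambda).$$
The map $(r,y)$ has Jacobian $|\nu_\theta|\ge1-\tau^2$ on $V$. Over the support of $\tilde f$ it is $k$-to-one. Hence
$$\int\tilde f\le k\iint\tilde f\,dr\,dy+CE^2=\frac k2\int_P\psi(4x)\,dx+CE^2.$$
Now compare with (2.3) for $\rho=1/4$, using $\Theta(0)\ge k/2$. ∎

Let $\mathbf C$ be a book with axis $L$ and angles $\bar\theta_1,\dots,\bar\theta_k$. It need not be stationary. Put $\omega_j=e_r(\bar\theta_j)$ and $n_j=e_\theta(\bar\theta_j)$, and define
$$Q(a)=\sum_j(a\cdot n_j)^2\quad(a\in\mathbb R^2),\qquad s(\mathbf C)^2=\min_{|a|=1}Q(a).$$
Thus $s=s(\mathbf C)$ is positive exactly when $\mathbf C$ is non-planar. We say that an admissible $V$ is *$\varepsilon$-close* to $\mathbf C$ if:

- $V$ is $k$-sheeted over $U=\{r>\frac18,\ r^2+|y|^2<1\}$, with $|\theta_j-\bar\theta_j|\le\varepsilon$;
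- $E\le\varepsilon$, $\Lambda\le\varepsilon^3$ and $\|V\|(B_1)\le k|B^n_1|$;
- $\operatorname{spt}V$ lies within distance $2s$ of some hyperplane.

Books with other axes through 0 are treated by rotation.

**Lemma 5.6 (decay).** *There are small $\lambda,\eta>0$ and a constant $C$ with the following property. If $V$ is $\varepsilon$-close to $\mathbf C$ and $0<\varepsilon\le\eta s$, then:*

(i) *$K\cap B_{1/2}$ lies within $C\varepsilon/s$ of $L$, and every point of $L\cap B_{1/2}$ is within $\lambda/100$ of $K$.*

(ii) *$V$ is $k$-sheeted over $\{r>\lambda/100,\ r^2+|y|^2<9/16\}$, and $\|\theta_j-\bar\theta_j\|_{C^2}\le C\varepsilon$ there.*

(iii) *For $z\in K\cap B_{1/4}$, the varifold $V_{z,\lambda}$ is $\varepsilon/2$-close to a book $\mathbf C'$. Its axis and half-hyperplanes make angles at most $C\varepsilon/s$ with those of $\mathbf C$, and $|s(\mathbf C')-s|\le C\varepsilon$.*

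*Proof.* Take any sequence with $\varepsilon_i/s_i\to0$, and any points $z_i$ as in (iii). It suffices to prove the conclusions along a subsequence, with constants independent of the sequence.

Rotate so that $e_1$ minimizes $Q$. Then
$$\sum\sin^2\bar\theta_j=s^2,\qquad\sum\sin\bar\theta_j\cos\bar\theta_j=0,\qquad Q(a)=s^2a_1^2+(k-s^2)a_t^2,$$
with $s^2\le k/2$. Both $P$ and the hyperplane in the definition of closeness are within $Cs$ of the first sheet. Hence $|t|\le Cs$ on $\operatorname{spt}V$.

*Step 1. Locally in $B_1$, we have $K\to L$ and $|t|\le sr+o(s)$ on $\operatorname{spt}V$. Also $V$ is $k$-sheeted over compact subsets of $\{r>0\}$, with $D\theta_j\to0$.*

A limit $V_\infty$ has $\tau=0$. Test its first variation with $\phi(\theta)\zeta(r,y)e$, where $e$ is $e_r$ or a direction in $L$. This shows that $\phi(\theta)\|V_\infty\|$ projects to a constant multiple of $dr\,dy$. The constant is determined over $U$, so $V_\infty=\lim\mathbf C_i$.

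Suppose that $\lim s_i>0$. Then $V_\infty$ is a stationary non-planar book, so each of its half-hyperplanes has multiplicity less than $k/2$. The induction hypothesis gives the sheets, and $K$ can accumulate only on $L$. If $K$ avoided a ball centred on $L$, Lemma 5.3 would contradict Proposition 4.2(ii). The height bound follows from convergence of the supports.

Suppose that $s_i\to0$. Then $k=2q$ and $V_\infty=q|P|$. Let $v$ be the limit of the heights divided by $s_i$. It is a constant multiple of a blow-up. On $\{|x_1|>1/8\}$ we have $v^j=m_j^\pm x_1$, where the $k$ slopes have sum 0 and sum of squares 1. Since $\bar v$ is harmonic, it is linear, and so $\bar v=0$.

Since $E=o(s)$, each $v^j/x_1$ is locally constant on $\{w>0,\ x_1\ne0\}$. By continuity, $v^j=m_j^\pm x_1$ on the whole of each half-ball. Lemma 5.4(iv) gives $K_\infty=L$. The other claims follow from Proposition 4.2 and $|m_j^\pm|\le1$.

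The two cases need not be distinguished again. By (2.4), for fixed $\delta\le1/8$, large $i$ and $z\in K\cap B_{1/2}$,
$$\int_{B_\delta(z)}(1-\nu_t^2)\le Cs^2\delta^n,\qquad\int_{B_\delta(z)}(a\cdot\nu)^2\le CQ(a)\delta^n\quad(a\in\mathbb R^2).\tag{5.2}$$

*Step 2. The sheets.* Each sheet satisfies
$$\operatorname{div}\big(r^2D\theta_j/J\big)=O(\Lambda),\qquad J=\sqrt{1+r^2|D\theta_j|^2},$$
and $\tau=r|D\theta_j|/J$ on it. The bound $E\le\varepsilon$, Poincaré's inequality and interior estimates give (ii). Moreover $r(\theta_j-\bar\theta_j)/\varepsilon$ subconverges in $C^1_{\rm loc}(\{r>0\})$ to a harmonic function $v_j(r,y)$.

Write a point of $K$ as $z=(\xi,y_0)$, where $\xi\in\mathbb R^2$ tends to 0. On compact subsets of the $j$-th sheet,
$$(X-z)\cdot\nu=\varepsilon\big(v_j-(r,y-y_0)\cdot Dv_j\big)-\xi\cdot n_j+o(\varepsilon).\tag{5.3}$$

*Step 3. For $z=(\xi,y_0)\in K\cap B_{1/2}$,*
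$$Q(\xi)+\int_{B_{1/128}(z)}\Big(|\nu_y|^2+\frac{((X-z)\cdot\nu)^2}{|X-z|^{n+2}}\Big)\le C\varepsilon^2.\tag{5.4}$$

Apply Lemma 5.5 in $B_{1/8}(z)$, with axis $L+\xi$. The integrand of the excess for this axis is $((X'-\xi)\cdot\nu)^2+|X'-\xi|^2|\nu_y|^2$. By (5.2) and $s^2|\xi|^2\le Q(\xi)$, the integral in (5.4) is therefore at most $C(\varepsilon^2+Q(\xi))$.

Integrating the square of (5.3) over $\{\rho<r<2\rho,\ |y-y_0|<\rho\}$ then gives
$$\rho^nQ(\xi)\le C\rho^{n+2}(\varepsilon^2+Q(\xi))+C_\rho\varepsilon^2.$$
A small fixed $\rho$ proves (5.4). Together with Step 1, this proves (i).

*Step 4. Boundary values.* The planes $\mathcal T_i=\{(a\cdot n_j)_j:a\in\mathbb R^2\}\subset\mathbb R^k$ subconverge to a plane $\mathcal T$. Given $|y_0|<1/2$, choose points of $K$ tending to $(0,y_0)$. By (5.4), $(\xi\cdot n_j/\varepsilon)_j$ subconverges to some $\kappa\in\mathcal T$ with $|\kappa|\le C$.

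Put $v=(v_j)$ and $R=|(r,y-y_0)|$. By (5.3) and (5.4),
$$\int_{\{R<1/128,\ r>0\}}R^{2-n}\Big|\partial_R\frac{v-\kappa}R\Big|^2\,dr\,dy\le C.$$
Integrate along rays in the cone $\{r>R/2\}$ and use interior estimates. This gives $|v(r,y_0)-\kappa|\le Cr\sqrt{1+|\log r|}$. So $v$ is bounded and continuous up to $\{r=0,\ |y|<1/2\}$, and $v(0,y_0)=\kappa\in\mathcal T$.

*Step 5. The balancing condition.* Let $\sigma\in\mathcal T$ be a unit vector. Choose $a=a_i\in\mathbb R^2$ with $Q(a)=1$ and $(a\cdot n_j)_j\to\sigma$. Then $|a|\le1/s$, so $|a|\varepsilon^2=o(\varepsilon)$. Use $Y=\zeta(r,y)a$ in (2.2), where $\zeta$ is supported in $B_{1/2}$ and $\zeta_r=0$ for small $r$.

On $\{r<\delta\}$, for small $\delta$, we have $\operatorname{div}_VY=-(a\cdot\nu)\,\nu_y\cdot D_y\zeta$. Covering the axis by balls centred on $K$, (5.2) and (5.4) show that this region contributes $O(\delta^{1/2}\varepsilon)$. On the $j$-th sheet over $\{r>\delta\}$,
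$$J\operatorname{div}_VY=(a\cdot\omega_j)\zeta_r+\varepsilon\,\sigma_jDv_j\cdot D\zeta+o(\varepsilon).$$
So, with $c_i=\varepsilon^{-1}\sum_ja\cdot\omega_j$,
$$\int_{\{r>\delta\}}D(\sigma\cdot v)\cdot D\zeta\,dr\,dy=c_i\int\zeta(0,y)\,dy+O(\delta^{1/2})+o(1).$$
One fixed choice of $\zeta$ and $\delta$ shows that $|c_i|\le C$, so we may assume $c_i\to c$. Integrating by parts and letting $\delta\to0$ gives
$$\int_{\{r>0\}}(\sigma\cdot v+cr)\,\Delta\zeta\,dr\,dy=0.$$
By approximation this holds for all test functions even in $r$. So the even extension of $\sigma\cdot v+cr$ is harmonic. For $\sigma\perp\mathcal T$, the odd extension of $\sigma\cdot v$ is harmonic, by Step 4. Hence $v$ is smooth up to the axis, with uniform bounds.

*Step 6. The new book.* Let $z=(\xi,y_0)$ be the point in (iii). Taylor's formula gives
$$v_j=\kappa_j+m_jr+B_j\cdot(y-y_0)+\tilde v_j,\qquad|\tilde v_j|+R|D\tilde v_j|\le CR^2.$$
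The vector $(B_j\cdot y)_j$ lies in $\mathcal T$ for every $y$. So there are linear maps $\Xi:\mathbb R^{n-1}\to\mathbb R^2$ with
$$\Xi y\cdot n_j=\varepsilon B_j\cdot y+o(\varepsilon)|y|,\qquad Q(\Xi y)\le C\varepsilon^2|y|^2.$$
In particular $|\Xi|\le C\varepsilon/s$. Let $L'=z+\{(\Xi y,y)\}$. Let $\mathbf C'$ consist of the half-hyperplanes $L'+\mathbb R_+e_r(\bar\theta_j+\varepsilon m_j)$, which we translate to the origin at the end.

Their normals are $N_j=(n_j',-\Xi^{T}n_j')$, where $n_j'=e_\theta(\bar\theta_j+\varepsilon m_j)$. Thus $N_j=n_j+O(\varepsilon)$. Since $s$ is the second singular value of the matrix of unit normals, $|s(\mathbf C')-s|\le C\varepsilon$.

Let $r',\theta',\tau'$ refer to $L'$. On the $j$-th sheet, $(X-z)\cdot N_j/\varepsilon\to\tilde v_j$ in $C^1_{\rm loc}$. So on $B_\lambda(z)\cap\{r>\delta\}$, for large $i$,
$$r'|\theta_j'-\bar\theta_j'|+r'\tau'\le C\lambda^2\varepsilon.\tag{5.5}$$

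Cover $B_\lambda(z)\cap\{r<\delta\}$ by $C\delta^{1-n}$ balls $B_{3\delta}(z_l)$ with $z_l\in K$. Let $a_l\in\mathbb R^2$ satisfy $z_l-a_l\in L'$. By (5.4), $Q(a_l)\le C\varepsilon^2$. On $B_{3\delta}(z_l)$,
$$r'\tau'\le|(X-z_l)\cdot\nu|+|a_l\cdot\nu|+C\delta|\nu_{L'}|,$$
where $\nu_{L'}$ is the projection of $\nu$ to the direction of $L'$. By (5.2) and (5.4), $\int_{B_{2\lambda}(z)}|\nu_{L'}|^2\le C\varepsilon^2$. The same two estimates give
$$\int_{B_\lambda(z)\cap\{r<\delta\}}r'^2\tau'^2\le C(\delta^3+\delta+\delta^2)\varepsilon^2.$$
Take $\delta=\lambda^{n+4}$. With (5.5), the excess of $V_{z,\lambda}$ and the deviations of its angles over $U$ are at most $C\lambda\varepsilon$. Its constant $\Lambda$ is at most $C\lambda^\beta\varepsilon^3$. By Step 1, it satisfies the mass bound and lies within $s+o(s)\le2s(\mathbf C')$ of a hyperplane. A small fixed $\lambda$ proves (iii). ∎

**Proposition 5.7.** *There is $\eta_0>0$ such that no admissible varifold is $\eta_0s(\mathbf C)$-close to a non-planar book $\mathbf C$ of $k$ half-hyperplanes.*

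*Proof.* Suppose that $V$ is. For small $\eta_0$ we can iterate Lemma 5.6 at each $z\in K\cap B_{1/4}$. Indeed, $\varepsilon$ is halved at each step, so $s$ stays above half its initial value. The books converge geometrically to a non-planar book with axis $L_z$. This book is the tangent cone at $z$, so it is stationary and has at least three distinct half-hyperplanes.

Define $\alpha$ by $\lambda^\alpha=1/2$. By Lemma 5.6(i), each $L_z$ makes an angle at most $C\eta_0$ with $L$, and
$$\operatorname{dist}(z',L_z)\le C\eta_0|z-z'|^{1+\alpha}\qquad(z,z'\in K\cap B_{1/4}).$$
So near 0 the set $K$ is a graph over a closed subset of $L$. This subset contains $L\cap B_{1/8}$. Otherwise, take a missing point at distance $d$ from the subset, and a point $z\in K$ over a nearest point. Lemma 5.6(i), at the scale with $\lambda^{l+1}<4d\le\lambda^l$, gives a nearer one. Hence near 0 the set $K$ is a $C^{1,\alpha}$ graph $\gamma=\{X'=\xi(y)\}$.

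By Lemma 5.6(ii) at all scales, $(|X'-\xi(y)|,y)$ makes $S$ a $k$-fold covering of a half-ball away from $\gamma$. This covering is trivial. On its $j$-th sheet,
$$|\nu-n_j|\le C\eta_0,\qquad|\nabla\nu|\le C\operatorname{dist}(\cdot,\gamma)^{\alpha-1}.$$
So each sheet extends to a $C^{1,\alpha}$ hypersurface with boundary $\gamma$, and the points of $\gamma$ are junctions.

By (z1), we may pass to a portion of $\gamma$ on which $g\ne0$. Shrinking it finitely many times, we may assume that each pair of sheets has either distinct tangent half-hyperplanes all along $\gamma$, or equal ones all along $\gamma$. Pairs of the first kind are disjoint off $\gamma$ nearby.

Write a pair of the second kind as graphs over a common $C^{1,\alpha}$ domain $D$, with difference $\varphi$. If their signs agree, they are identical or disjoint, by Lemma 3.1. If not, then $f\ne0$ in (3.1). Let $d=\operatorname{dist}(\cdot,\partial D)$. Lemma 3.2, applied on maximal balls in $D\cap\{\varphi\ne0\}$, gives $|\varphi|\le Cd^2$.

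Suppose that zeros $x_l\in D$ of $\varphi$ approach $\partial D$. Rescaling by $d(x_l)$ gives a solution of $a^{ij}D_{ij}\varphi_\infty=f_0\ne0$, with constant coefficients, in a half-space. It is $O(d^2)$ and has an interior zero. But by uniqueness for the Cauchy problem, $\varphi_\infty$ is a non-zero multiple of $d^2$. So this pair too is disjoint off $\gamma$ nearby.

We have found a classical singularity, contrary to (a2). ∎

### 5.4 Completion of the induction

*Proof of Theorem 5.2 for $k$ half-hyperplanes.* Suppose that $V_i$ converges to a non-planar book $\mathbf C$. It is stationary, so its multiplicities are less than $k/2$, and Theorem 5.1 applies away from the axis. After a dilation, $V_i$ is $\eta_0s(\mathbf C)$-close to $\mathbf C$ for large $i$. This contradicts Proposition 5.7. ∎

**Lemma 5.8.** *If $k=2q$, the components of every blow-up are harmonic.*

*Proof.* Suppose not. By Lemma 5.4, $w$ is subharmonic, $w\not\equiv0$, and $w$ has a zero. Choose a ball in $\{w>0\}$ with a zero $z$ of $w$ on its boundary. The strong maximum principle gives $z\in K_\infty$. By Hopf's lemma,
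$$m(\rho):=\rho^{-1}\sup_{B^n_\rho(z)}w\ge c>0.$$
So there are $\rho_l\to0$ with $m(\rho_l/2)\ge m(\rho_l)/2$. Let $\ell$ be the affine function tangent to $\bar v$ at $z$. The blow-ups
$$\frac{(v-\ell)(z+\rho_lx)}{2\rho_l\,m(\rho_l)}$$
subconverge to a blow-up, again denoted $v$, with $\bar v=0$ and $w\not\equiv0$. By Lemma 5.4(iii) and $m\ge c$, it satisfies $x\cdot Dv^j=v^j$ on $\{w>0\}$. So it is homogeneous of degree one. After a rotation, it is harmonic in $\{x_1>0\}$.

On the unit sphere, $\mu=\Delta w+(n-1)w$ is a non-negative measure. Since $(\Delta+n-1)(x_1)_\pm$ is surface measure on the equator,
$$\int(x_1)_+\,d\mu=\int_{\{x_1=0\}}w=\int(x_1)_-\,d\mu.$$
The left side vanishes. So $w=0$ on $\{x_1=0\}$, and $w$ is harmonic on both sides. On each side, $w$ is therefore positive or identically zero. By reflection, $v^j=m_j^\pm x_1$.

Let $V_i$ generate $v$. Lemma 5.4(iv) gives $K_\infty=L$. Let $\mathbf C_i$ be the book formed by the graphs of $s_im_j^\pm x_1$. Since the slopes sum to zero,
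$$s(\mathbf C_i)=(1+o(1))\,s_i\Big(\sum(m_j^\pm)^2\Big)^{1/2}.$$
Away from $L$, the sheets are $o(s_i)$-close to $\mathbf C_i$ in $C^1$. Near $L$ we use $r^2\tau^2\le2t^2+2r^2(1-\nu_t^2)$, which gives
$$\int_{B_{1/2}\cap\{r<\delta\}}r^2\tau^2\le C\delta^2s_i^2+o(s_i^2).$$
So, after a dilation, $V_i$ is $\eta_0s(\mathbf C_i)$-close to $\mathbf C_i$ for large $i$. This contradicts Proposition 5.7. ∎

*Proof of Theorem 5.1 for $2q=k$.* We claim that there are $\lambda,s_0>0$ with the following property. Suppose that
$$0\in K,\qquad\|V\|(B_1)\le(q+\tfrac12)|B_1^n|,\qquad\Lambda\le s^4,\qquad|t|\le s\le s_0\ \text{ on }\operatorname{spt}V.$$
Then $V_{0,\lambda}$, rotated by an angle at most $Cs$, satisfies the same conditions with $s/2$ in place of $s$.

Indeed, a sequence of such varifolds with $s_i\to0$ converges to $q|P|$, by the constancy theorem. Its blow-up is harmonic and vanishes at 0. So $w\equiv0$, and $|v^j(x)-D\bar v(0)\cdot x|\le C|x|^2$ near 0. The claim follows for a small fixed $\lambda$.

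Now let $V_i\to q|P|$ be any admissible sequence. For large $i$, we can iterate the claim at every point $z$ of $K$ in a given compact set, starting at a fixed scale with $s=s_i\to0$. We obtain hyperplanes $P_z$ through $z$, at an angle at most $Cs$ to $P$. Over $B^n_\rho(\pi z)$, the support lies within $Cs\rho^{1+\alpha}$ of $P_z$, where $\lambda^\alpha=1/2$. The rescalings $V_{z,\rho}$ are uniformly close to $q|P_z-z|$.

Let $x$ be at a small distance $d>0$ from $\pi(K)$, attained at $\pi z$. Lemma 5.3 and Proposition 4.2 give $q$ sheets over $B^n_{d/2}(x)$. By interior estimates, their slopes are within $Csd^\alpha$ of that of $P_z$, and their second derivatives are at most $Csd^{\alpha-1}$.

Order their values, and give all $q$ functions the value $t(z)$ at each $\pi z\in\pi(K)$. The preceding estimates show that, near $K$, $V$ is a sum of $q$ ordered $C^{1,\alpha}$ graphs. By Proposition 3.3, $\Sigma$ misses $K$. So $\Sigma$ is small, by Lemma 5.3, and Proposition 4.2(i) applies. ∎

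### 5.5 Proof of Theorem 1.1

Lemma 5.3 now holds for every $k$, so $\Sigma$ is small.

By Lemma 3.1, at most two distinct sheets pass through a point of $\operatorname{gen-reg}V$. If there are two, they have opposite signs. If also $g\ne0$ at the point, their difference has $D_{ee}\varphi\ne0$ for some $e$, by (3.1). Their intersection then lies over the hypersurface $\{D_e\varphi=0\}$. This proves (i).

For orientable $N$, (ii) is (b\*) applied to $N\setminus\Sigma$. In general, lift each sheet in $\{g\ne0\}$ to the unit tangent bundle by its normal, which is determined by its mean curvature. By Lemma 3.1, lifts that meet coincide locally. So they form an embedded manifold with a locally constant multiplicity. Taking that many copies of each component gives $S$. ∎

## 6. Proof of the compactness theorem

By Theorem 1.1, $|H_j|\le|g_j|$ a.e. So a subsequence converges to an integral varifold $V$ with $|H|\le|g|$. This gives (a1), and (z2) will follow from (a3).

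Fix a countable basis of small balls. Consider (2.1) with a local bound for $|\operatorname{Ric}|+|Dg_j|$ in place of $\Lambda$. Pass to a subsequence such that, on each ball, this inequality either holds for all large $j$ or fails for all large $j$. By the index bound, the points lying in no ball of the first kind form a locally finite set $Y$.

Off $Y$, every tangent cone of $V$ is the limit of an admissible sequence. Where one is planar, Theorem 5.1 shows that the $V_j$ consist locally of sheets that subconverge in $C^2$. By Lemma 3.1, such a point lies in $\operatorname{gen-reg}V$. Let $Z$ consist of $Y$ and the remaining points of $\operatorname{spt}V$. It is closed, and $\mathcal H^{n-1}(Z)=0$ by Lemma 5.3 and stratification. This gives (a2) and (z1).

In an orientable open set, lift the immersions of the $V_j$ to the unit tangent bundle by their normals, and take a subsequential limit of the resulting measures. Off $Z$, the limit is locally a finite sum of lifted solutions. As in Section 5.5, it defines an immersion with the properties in (b\*).

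Suppose that, near a point of $Z$, the support is a union of two $C^1$ graphs, possibly equal. They meet only tangentially, since $\mathcal H^{n-1}(Z)=0$. Over the connected complement of $\pi(Z)$, the sheets of each sign are locally identical or disjoint. Ordering them gives Lipschitz solutions, which extend across $\pi(Z)$. So the point lies in $\operatorname{gen-reg}V$, and the immersion extends across it.

This proves (b\*). It also shows that $\operatorname{reg}_1V$ and all touching singularities lie in $\operatorname{gen-reg}V$. Over a connected orientable portion of $\operatorname{reg}_1V$, the lift is open and closed in the bundle of unit normals, so it contains one of the two continuous normals. This is (b). Two solutions of opposite signs have equal second derivatives a.e. where they coincide, so $g=0$ a.e. there. This is (a3).

Finally, take a finite-dimensional space on which the form in (c) for $V$ is negative. Logarithmic cut-offs make its elements vanish near $Y$. The immersions converge in $C^2$ on the supports of these functions, so the form for $V_j$ is also negative on this space for large $j$. Starting from a subsequence that realizes the lower limit of the indices, we obtain (c) and the index bound. ∎

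## Appendix A. On the hypotheses (z1), (z2) and $(\mathrm b^T)$

Hypothesis $(\mathrm b^T)$ of [BW19] asks that, near a touching singularity, each of the two ordered graphs have a single sign on its embedded part.

In each example below, $V$ is the product of $\mathbb R^{n-1}$ with a union of graphs in the $(x,t)$-plane, and $g$ is a smooth function of $x\in\mathbb R$ alone. The function $\nu_t$ is then a nowhere vanishing Jacobi field on each sheet, so the index in (c) is zero.

**(z1) is needed.** Let $u(x)=e^{-1/x}\sin^2(1/x)$ for $x>0$. Let $g$ be the curvature of its graph for $x>0$, and $0$ for $x\le0$. Take the graphs of $u$ and $-u$, together with the two rays at angles $\pm120^\circ$, each ray with multiplicity 2.

The conormals balance at the origin, so $H$ is bounded. The origin is not a classical singularity, because the touching points $x=1/(l\pi)$ accumulate there. All the hypotheses of [BW19, Theorem 1.3] hold, and so does (z2). But $\Sigma$ has dimension $n-1$.

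**(z2) is needed.** Let $E\subset[0,1]$ be a Cantor set with positive measure near each of its points, and put $F(x)=\frac14|E\cap(-\infty,x)|$. Choose a smooth $G$ with $|G|\le\frac14$ that vanishes to infinite order on $E$ and vanishes on the two unbounded gaps. On each bounded gap, take $G$ odd about the midpoint and positive on the left half. Put $g=G'$, and define
$$u_\pm(0)=0,\qquad u_\pm'=\frac{F\pm G}{\sqrt{1-(F\pm G)^2}}.$$
By the symmetry of $G$, we have $u_+>u_-$ on the bounded gaps and $u_+=u_-$ elsewhere. The graphs are $C^{1,1}$, with curvatures $\frac14\mathbf 1_E\pm g$. Their sum satisfies all the hypotheses of [BW19, Theorem 1.3], and also (z1). But neither graph is $C^2$ near any point of $E$, so $\Sigma$ has positive $\mathcal H^n$-measure.

**$(\mathrm b^T)$ does not pass to limits.** Let $u_j$ be smooth odd functions that vanish exactly on $[-1/j,1/j]$. Suppose that they converge smoothly to a function $u$ that vanishes only at 0. Let $g_j$ be the curvature of the graph of $u_j$. The sum of the graphs of $\pm u_j$ satisfies $(\mathrm b^T)$. In the limit, the upper graph $|u|$ is a solution of different signs on the two sides of 0, so $(\mathrm b^T)$ fails. It must therefore be omitted from the conclusion of the compactness theorem, as it is in Theorem 1.2.
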